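\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\ptilde}{\widetilde{\mathfrak{p}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\V}{\mathfrak{V}}
\newcommand{\M}{\mathfrak{M}}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title{The variance of the Pitman--Yor process: a stick-breaking proof of the Cifarelli--Regazzini-type identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dolera and Favaro recently expressed a generalized Cauchy--Stieltjes transform of the variance of the Pitman--Yor process in terms of the base probability measure. Their theorem rests on the Cifarelli--Regazzini and Tsilevich identities for linear functionals, and the available proofs of the latter pass through the Ewens--Pitman sampling formula, stable subordinators, or correlation functions. We prove the theorem in full from the stick-breaking definition alone. After $n$ breaks, place the remaining mass at either end of the range of a bounded integrand. A one-dimensional Beta integral and an induction on $n$ show that the claimed transform lies between the transforms of these two approximations, which have the same limit. The argument covers the Dirichlet and Pitman--Yor processes together and involves no moments, partitions or series expansions. An integration over the centering constant, due to Dolera and Favaro, then gives the variance.
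\end{abstract}

\section{Introduction}\label{sec1}

The Dirichlet process of \citet{Fer73} and its two-parameter extension, the Pitman--Yor process \citep{PPY92,PY97}, are among the few nonparametric priors whose means have explicitly computable laws. The method goes back to Cifarelli and Regazzini, who found a generalized Cauchy--Stieltjes transform of the Dirichlet mean in closed form and inverted it \citep{CR90}. For the Pitman--Yor mean, the transform is due to \citet{Tsi99} and its inversion to \citet{JLP08}. The subject is surveyed by \citet{LP09}.

Much less is known about nonlinear functionals. \citet{CM00} obtained the law of the Dirichlet variance through a relation between moments. Recently, \citet{DF26} found a direct transform identity for the variance of both processes, from which they derived distribution functions and densities. The purpose of this paper is to give a short and self-contained proof of that identity.

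\subsection{Background}

Let $\ptilde_{\alpha,\theta}$ denote the Pitman--Yor process with parameters $\alpha\in[0,1)$ and $\theta>0$ and base probability measure $\G$ on $\R$. The Dirichlet process is the case $\alpha=0$. Write $\Omega:=\C\setminus(-\infty,0]$, and take all powers and logarithms on their principal branches. We call a measurable function $\varphi:\R\to[0,+\infty)$ \emph{admissible} if
\begin{displaymath}
\int_{\R}(1+\varphi)^\alpha\,\ud\G<+\infty\quad\text{when }\alpha>0,
\qquad
\int_{\R}\log(1+\varphi)\,\ud\G<+\infty\quad\text{when }\alpha=0.
\end{displaymath}
For such $\varphi$, set $\LL_\varphi:=\int_{\R}\varphi\,\ud\ptilde_{\alpha,\theta}$ and
\begin{equation}\label{eq:Phi}
\Phi_\theta(z;\varphi):=
\begin{cases}
\displaystyle\left\{\int_{\R}[z+\varphi(x)]^\alpha\,\G(\ud x)\right\}^{-\theta/\alpha},&\alpha\in(0,1),\\[3ex]
\displaystyle\exp\left\{-\theta\int_{\R}\Log[z+\varphi(x)]\,\G(\ud x)\right\},&\alpha=0.
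\end{cases}
\end{equation}
The Cifarelli--Regazzini identity ($\alpha=0$) and the Tsilevich identity ($\alpha>0$) state that
\begin{equation}\label{eq:linear}
\EE_{(\alpha,\theta)}\bigl[(z+\LL_\varphi)^{-\theta}\bigr]=\Phi_\theta(z;\varphi),\qquad z\in\Omega.
\end{equation}
The functional of interest here is the variance
\begin{displaymath}
\V:=\M_2-\M_1^2,\qquad\text{where}\quad\M_k:=\int_{\R}x^k\,\ptilde_{\alpha,\theta}(\ud x).
\end{displaymath}

\subsection{Our contributions}

We prove the following result, which is Theorem~1.1 of \citet{DF26}. It is stated there for $\G$ supported on $[0,+\infty)$, a restriction that we do not need.

\begin{thm}\label{thm:main}
Let $\alpha\in[0,1)$, $\theta>1/2$ and $p:=\theta-\frac12$, and let $B$ be the Beta function.
\begin{itemize}
\item[i)] Suppose that $\alpha>0$ and $\int_{\R}|x|^{2\alpha}\,\G(\ud x)<+\infty$. Then, for all $z\in\Omega$,
\begin{displaymath}
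\EE_{(\alpha,\theta)}\bigl[(z+\V)^{-p}\bigr]=\frac{1}{B(1/2,p)}\int_{\R}\left\{\int_{\R}\bigl[(x-s)^2+z\bigr]^\alpha\,\G(\ud x)\right\}^{-\theta/\alpha}\ud s.
\end{displaymath}
\item[ii)] Suppose that $\alpha=0$ and $\int_{\R}\log(1+x^2)\,\G(\ud x)<+\infty$. Then, for all $z\in\Omega$,
\begin{displaymath}
\EE_{(0,\theta)}\bigl[(z+\V)^{-p}\bigr]=\frac{1}{B(1/2,p)}\int_{\R}\exp\left\{-\theta\int_{\R}\Log\bigl[(x-s)^2+z\bigr]\,\G(\ud x)\right\}\ud s.
\end{displaymath}
\end{itemize}
In both cases $\V$ is almost surely finite and the integral in $s$ converges absolutely.
\end{thm}

\citet[Section~3.2]{DF26} give two derivations. The first, for bounded support, resums the joint moments of $\M_1$ and $\M_2$. The second integrates \eqref{eq:linear}, with $\varphi(x)=(x-s)^2$, over $s\in\R$. This reduction takes a few lines, and we keep it. It leaves the substance of the theorem in \eqref{eq:linear}, which they quote for $\alpha=0$. For $\alpha>0$ they prove it from the joint law of a sample, the Ewens--Pitman formula, a compound Poisson representation of that formula involving Mittag--Leffler laws and generalized factorial coefficients, and Fa\`a di Bruno's formula.

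We replace all of these by one induction. Both the function $\Phi_\theta$ and the transforms of the truncated stick-breaking sums are carried from the parameter $\theta+\alpha$ to the parameter $\theta$ by the map
\begin{displaymath}
F\longmapsto\theta\int_z^{+\infty}g(t)F(t)\,\ud t,\qquad g(t):=\int_{\R}[t+\varphi(x)]^{\alpha-1}\,\G(\ud x).
\end{displaymath}
This map preserves inequalities. If $0\leq\varphi\leq K$, applying it repeatedly to the trivial bounds $(z+K)^{-\theta}\leq\Phi_\theta(z;\varphi)\leq z^{-\theta}$ gives lower and upper bounds that both converge to the left-hand side of \eqref{eq:linear}. No theorem about Dirichlet or Pitman--Yor processes is assumed, not even the criterion for the finiteness of $\LL_\varphi$.

\subsection{Related work}

The earlier proofs of \eqref{eq:linear} for $\alpha>0$ that we know start from a second description of the process. \citet{Tsi99} and \citet[Corollary~34]{Pit18} sum moments by means of the sampling formula of \citet{Pit95}; see \citet{LA19} for a derivation of that formula from stick-breaking. \citet{Han09} uses correlation functions, computed from the law of the size-biased permutation of the weights. \citet{VYT04} represent the process as a normalized gamma process when $\alpha=0$, and as a normalized stable process under a change of measure when $\alpha>0$. Their computation is very short once these representations are granted, but identifying them with the stick-breaking process is a substantial theorem \citep{PPY92,PY97}. Our proof needs no such identification.

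The ingredients of the induction step are classical. Removing the first atom is a standard device in the study of random means; see \citet{FT89}, \citet{Set94} and \citet[Section~2.3]{Pit18}. The Beta identity \eqref{eq:beta} is the two-variable case of a well-known formula for Dirichlet vectors, and \citet[Proposition~2.1]{LPic14} apply it to a Beta mixture of independent variables, as we do. For $\alpha=0$, removing an atom gives a closed equation, whose power-series form is the moment recursion of \citet{HO05}. For $\alpha>0$ the equation is not closed, because $\theta$ increases by $\alpha$ at each step. The two-sided comparison \eqref{eq:sandwich} that overcomes this appears to be new. The subsequent truncation and analytic continuation are routine and follow the pattern of \citet{DF26}.

\subsection{Organization of the paper}

Section~\ref{sec2} defines the process and proves \eqref{eq:linear}. Section~\ref{sec3} completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec4} records a variant of the theorem for smaller values of $\theta$.

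\section{Stick-breaking and the Tsilevich identity}\label{sec2}

We first recall the definition of the process and two facts from calculus, and then prove \eqref{eq:linear} for all $\alpha\in[0,1)$ at once.

\subsection{The Pitman--Yor process and two elementary facts}\label{sec:prelim}

We use the same definition as \citet{DF26}. Fix $\alpha\in[0,1)$ and $\theta>-\alpha$. Under $\PP_{(\alpha,\theta)}$, the variables $V_1,\xi_1,V_2,\xi_2,\ldots$ are independent, with $V_i\sim\mathrm{Beta}(1-\alpha,\theta+i\alpha)$ and $\xi_i\sim\G$. With $R_0:=1$, set
\begin{displaymath}
R_n:=\prod_{i=1}^n(1-V_i),\qquad\omega_n:=V_nR_{n-1},\qquad\ptilde_{\alpha,\theta}:=\sum_{n\geq1}\omega_n\delta_{\xi_n}.
\end{displaymath}
The remaining mass $R_n=1-\omega_1-\cdots-\omega_n$ decreases to $0$ almost surely, because its expectation $\prod_{i=1}^n\bigl(1-\frac{1-\alpha}{1+\theta+(i-1)\alpha}\bigr)$ tends to $0$. By definition, the shifted sequence $(V_{i+1},\xi_{i+1})_{i\geq1}$ is independent of $(V_1,\xi_1)$ and has parameters $(\alpha,\theta+\alpha)$. A prime will indicate a quantity computed from the shifted sequence.

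\paragraph{\normalfont\itshape A Beta integral.}
For all $a,b>0$,
\begin{equation}\label{eq:beta}
\EE_{(\alpha,\theta)}\bigl[\{V_1a+(1-V_1)b\}^{-\theta-1}\bigr]=a^{\alpha-1}\,b^{-\theta-\alpha}.
\end{equation}
Indeed, put $D:=va+(1-v)b$ and $u:=va/D$. Then $v\mapsto u$ is a bijection of $(0,1)$, with $1-u=(1-v)b/D$ and $\ud u=abD^{-2}\,\ud v$. Hence
\begin{displaymath}
u^{-\alpha}(1-u)^{\theta+\alpha-1}\,\ud u=a^{1-\alpha}b^{\theta+\alpha}D^{-\theta-1}\,v^{-\alpha}(1-v)^{\theta+\alpha-1}\,\ud v,
\end{displaymath}
and it suffices to integrate and divide by $B(1-\alpha,\theta+\alpha)$.

\paragraph{\normalfont\itshape Holomorphy.}
Let $\gamma\in\R$, and let $\mu$ be a positive measure on $[0,+\infty)$. Then
\begin{equation}\label{eq:holo}
\int(1+a)^\gamma\,\mu(\ud a)<+\infty\quad\Longrightarrow\quad z\mapsto\int(z+a)^\gamma\,\mu(\ud a)\ \text{ is holomorphic on }\Omega,
\end{equation}
the integral being absolutely convergent. The same holds for $\int\Log(z+a)\,\mu(\ud a)$ if $\mu$ is finite and $\int\log(1+a)\,\mu(\ud a)<+\infty$. Indeed, $(z+a)/(1+a)$ lies on the segment from $z$ to $1$, so it stays in a compact subset of $\Omega$ when $z$ does. The holomorphic integrands are therefore dominated, locally uniformly in $z$, by multiples of $(1+a)^\gamma$ and $1+\log(1+a)$, respectively.

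\subsection{A proof of the Cifarelli--Regazzini and Tsilevich identities}

\begin{prp}\label{prp:linear}
Let $\alpha\in[0,1)$ and $\theta>0$, and let $\varphi$ be admissible. Then $\LL_\varphi<+\infty$ almost surely, and \eqref{eq:linear} holds.
\end{prp}

\begin{proof}
We write $\Phi_\theta(z)$ for $\Phi_\theta(z;\varphi)$, and take $z>0$ until the last step.

\medskip
\noindent\emph{Bounded integrands.}
Suppose that $0\leq\varphi\leq K$, and let $g(t):=\int_{\R}(t+\varphi)^{\alpha-1}\,\ud\G>0$ for $t>0$. In either case of \eqref{eq:Phi}, for every $\theta>0$,
\begin{equation}\label{eq:start}
(z+K)^{-\theta}\leq\Phi_\theta(z)\leq z^{-\theta},
\end{equation}
and the chain rule gives $\frac{\ud}{\ud t}\Phi_\theta(t)=-\theta g(t)\Phi_{\theta+\alpha}(t)$. Since $\Phi_\theta$ vanishes at infinity,
\begin{equation}\label{eq:recPhi}
\Phi_\theta(z)=\theta\int_z^{+\infty}g(t)\,\Phi_{\theta+\alpha}(t)\,\ud t.
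\end{equation}
Now stop after $n\geq0$ breaks and assign the value $c\in\{0,K\}$ to the remaining mass:
\begin{displaymath}
\LL_{n,c}:=\sum_{i=1}^n\omega_i\varphi(\xi_i)+cR_n,\qquad S_\theta^{n,c}(z):=\EE_{(\alpha,\theta)}\bigl[(z+\LL_{n,c})^{-\theta}\bigr].
\end{displaymath}
Removing the first atom gives
\begin{displaymath}
t+\LL_{n+1,c}=V_1\,[t+\varphi(\xi_1)]+(1-V_1)\,[t+\LL'_{n,c}],
\end{displaymath}
where $V_1$, $\xi_1$ and $\LL'_{n,c}$ are independent. Apply \eqref{eq:beta} conditionally on the last two to get
\begin{displaymath}
\EE_{(\alpha,\theta)}\bigl[(t+\LL_{n+1,c})^{-\theta-1}\bigr]=g(t)\,S_{\theta+\alpha}^{n,c}(t).
\end{displaymath}
Multiplying by $\theta$ and integrating over $t>z$, we obtain by Tonelli's theorem
\begin{equation}\label{eq:recS}
S_\theta^{n+1,c}(z)=\theta\int_z^{+\infty}g(t)\,S_{\theta+\alpha}^{n,c}(t)\,\ud t.
\end{equation}
We claim that, for every $n\geq0$,
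\begin{equation}\label{eq:sandwich}
S_\theta^{n,K}(z)\leq\Phi_\theta(z)\leq S_\theta^{n,0}(z)\qquad\text{for all }\theta>0\text{ and }z>0.
\end{equation}
For $n=0$ this is \eqref{eq:start}. If it holds for $n$, then inserting it, at the parameter $\theta+\alpha$, into \eqref{eq:recPhi} and \eqref{eq:recS} gives it for $n+1$. This proves the claim. As $n\to+\infty$, we have $|\LL_{n,c}-\LL_\varphi|\leq KR_n\to0$ almost surely. By bounded convergence, both outer terms of \eqref{eq:sandwich} tend to $\EE_{(\alpha,\theta)}[(z+\LL_\varphi)^{-\theta}]$, which therefore equals $\Phi_\theta(z)$.

\medskip
\noindent\emph{Extension to admissible integrands.}
Apply the bounded case to $\varphi\wedge K$ and let $K\uparrow+\infty$. Monotone and bounded convergence give \eqref{eq:linear} for $z>0$, with the convention $(+\infty)^{-\theta}=0$. Admissibility means that $\Phi_\theta(1)>0$, so the event $\{\LL_\varphi<+\infty\}$ has positive probability. Since $0<V_i<1$, the convergence of $\sum_i\omega_i\varphi(\xi_i)$ is unaffected by changing finitely many pairs $(V_i,\xi_i)$. By Kolmogorov's zero--one law, the event has probability one.

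\medskip
\noindent\emph{Extension to the complex domain.}
Apply \eqref{eq:holo} to the laws of $\LL_\varphi$ and $\varphi(\xi_1)$, using the logarithmic version for the latter when $\alpha=0$. It shows that the left-hand side of \eqref{eq:linear} and the integral in \eqref{eq:Phi} are holomorphic on $\Omega$. When $\alpha>0$, that integral takes its values in $\Omega$: it is positive for $z>0$, and otherwise its imaginary part has the same strict sign as $\Im z$. Thus $\Phi_\theta$ is holomorphic on $\Omega$, and the identity theorem concludes the proof.
\end{proof}

\section{The Pitman--Yor and Dirichlet variances}\label{sec3}

We pass to the variance by the integration over $s$ introduced by \citet{DF26}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varphi_s(x):=(x-s)^2$. In both cases, the hypothesis says that $\varphi_0$ is admissible. So is every $\varphi_s$, because $1+\varphi_s\leq2(1+s^2)(1+\varphi_0)$. By Proposition~\ref{prp:linear}, $\M_2<+\infty$ almost surely. On this event $\M_1$ and $\V\geq0$ are finite, and
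\begin{displaymath}
\LL_{\varphi_s}=\V+(s-\M_1)^2\qquad\text{for all }s\in\R.
\end{displaymath}
For $z>0$, the substitution $s=\M_1+u\sqrt{z+\V}$ gives
\begin{displaymath}
\int_{\R}(z+\LL_{\varphi_s})^{-\theta}\,\ud s=(z+\V)^{-p}\int_{\R}(1+u^2)^{-\theta}\,\ud u=B(1/2,p)\,(z+\V)^{-p}.
\end{displaymath}
Taking expectations, we find by Tonelli's theorem that
\begin{equation}\label{eq:reduction}
\int_{\R}\EE_{(\alpha,\theta)}\bigl[(z+\LL_{\varphi_s})^{-\theta}\bigr]\,\ud s=B(1/2,p)\,\EE_{(\alpha,\theta)}\bigl[(z+\V)^{-p}\bigr].
\end{equation}
Both sides are integrals of the form \eqref{eq:holo}, the measure on the left being $\int_{\R}\PP_{(\alpha,\theta)}(\LL_{\varphi_s}\in\cdot\,)\,\ud s$. At $z=1$ they are at most $B(1/2,p)$. Hence they converge absolutely and are holomorphic on $\Omega$, and \eqref{eq:reduction} holds there. By Proposition~\ref{prp:linear}, the integrand on the left is $\Phi_\theta(z;\varphi_s)$. The two cases of \eqref{eq:Phi} now give i) and ii).
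\end{proof}

\section{Concluding remarks}\label{sec4}

The condition $\theta>1/2$ serves only to make the integral in $s$ converge. It can be relaxed by raising the order of the transform by one. The resulting formula covers every Dirichlet process, as well as the case $\alpha>0$, $\theta=0$.

\begin{prp}\label{prp:small}
Let $\alpha\in[0,1)$, $\theta>\max\{-\alpha,-1/2\}$ and $q:=\theta+\frac12$. If $\G$ satisfies the integrability condition of Theorem~\ref{thm:main}, then, for all $z\in\Omega$,
\begin{displaymath}
\EE_{(\alpha,\theta)}\bigl[(z+\V)^{-q}\bigr]=\frac{1}{B(1/2,q)}\int_{\R}\left\{\int_{\R}\bigl[(x-s)^2+z\bigr]^{\alpha-1}\,\G(\ud x)\right\}\Phi_{\theta+\alpha}(z;\varphi_s)\,\ud s.
\end{displaymath}
\end{prp}

\begin{proof}
For admissible $\varphi$, write $\LL_\varphi=V_1\varphi(\xi_1)+(1-V_1)\LL'_\varphi$. Since $\theta+\alpha>0$, Proposition~\ref{prp:linear} applies to $\LL'_\varphi$. Hence $\LL_\varphi$ is almost surely finite, and \eqref{eq:beta} gives
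\begin{equation}\label{eq:higher}
\EE_{(\alpha,\theta)}\bigl[(z+\LL_\varphi)^{-\theta-1}\bigr]=\left\{\int_{\R}(z+\varphi)^{\alpha-1}\,\ud\G\right\}\Phi_{\theta+\alpha}(z;\varphi)
\end{equation}
for $z>0$, and then on $\Omega$ by \eqref{eq:holo}. The proof of \eqref{eq:reduction} applies unchanged with the exponents $\theta+1>1/2$ and $q$ in place of $\theta$ and $p$. Substituting \eqref{eq:higher} into the result gives the claim.
\end{proof}

For $\alpha>0$ and $\theta\geq0$, formula \eqref{eq:higher} appears in \citet[Equations~(16)--(17)]{JLP08}. For $\theta>1/2$, Proposition~\ref{prp:small} is the derivative in $z$ of Theorem~\ref{thm:main}. We have not treated the inversion of these transforms, which is carried out for $\theta>1/2$ by \citet[Section~3.4]{DF26}.

\end{document}
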